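\documentclass[12pt,a4paper]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\y}{\mathtt m}
\newcommand{\ux}{\underline x}
\newcommand{\uX}{\underline X}
\newcommand{\px}{\R[\ux]}
\newcommand{\MM}{\mathscr M}
\newcommand{\MP}{\mathscr M[\ux]}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\bK}{\mathbf K}
\newcommand{\ve}{\varepsilon}
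\newcommand{\prob}[1]{\mathbf P(#1)}
\newcommand{\QM}[1]{\operatorname{QM}(#1)}
\newcommand{\qm}[1]{\operatorname{qm}(#1)}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Optimal perturbation certificates]{Optimal perturbation certificates for\\ polynomial moment inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klep, Magron and Vol\v ci\v c showed that a nonnegative moment polynomial admits a sums of squares certificate after a small perturbation of high degree. This paper determines how large the perturbation has to be. Given a nondecreasing sequence $a_k\ge1$, we perturb by the terms $x_j^{2k}/(a_1\cdots a_k)^2$ with $k\le r$ and by their formal moments. With $\tau=\sum_{k\le r}1/a_k$, a multiple of order $\tau^{-2}\log^4\tau$ suffices on every basic closed semialgebraic set, bounded or not, and this order is attained. Consequently, a perturbation that is linear in the moments is enough, and the Positivstellensatz holds precisely under Carleman's condition. The optimal convergence rate of the semidefinite hierarchy for moment polynomials follows. For ordinary polynomials on $\R^n$, the optimal order is $\tau^{-4}$.
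\end{abstract}

\maketitle

\section{Introduction}

Many inequalities for random variables are polynomial in their moments. For instance, the Cauchy--Schwarz inequality says that $\y(x_1^2)\y(x_2^2)-\y(x_1x_2)^2$ is nonnegative whenever $\y$ is read as integration against a probability measure. Klep, Magron and Vol\v ci\v c \cite{KMV} developed a real algebraic theory of such expressions. On compact sets they proved an analog of Putinar's Positivstellensatz, which yields a convergent hierarchy of semidefinite programs. On arbitrary sets they proved an analog of Lasserre's perturbative Positivstellensatz \cite{Las06}. Neither theorem comes with a degree bound.

For ordinary polynomials, the quantitative theory has advanced considerably. The worst-case error of Putinar's hierarchy at level $r$ is now known to be of order $r^{-2}\log^4r$ \cite{BGH,ZG}. Less is known without compactness. Klep, Magron and Sch\"otz \cite{KMS} obtained a degree bound on $\R^n$ for perturbations with coefficients $1/(k!)^t$, $t<1$, a range that excludes Lasserre's value $t=1$. They left open the range $1\le t\le2$, the maximality of $t=2$, and the extension to moment polynomials. All three questions are answered below.

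\subsection*{Moment polynomials}

We use the notation of \cite{KMV}. Let $\px=\R[x_1,\dots,x_n]$, let $\MM$ be the polynomial ring in the symbols $\y(x^\alpha)$ for $\alpha\ne0$, and let $\MP=\MM\otimes\px$. The symbol $\y$ extends to a unital $\MM$-linear map $\MP\to\MM$. We set $\deg\y(x^\alpha)=|\alpha|$, indicate degree bounds by subscripts, and write $\|f\|$ for the sum of the absolute values of the coefficients of $f$.

For $S_1\subseteq\px$ and $S_2\subseteq\MM$, let $K(S_1)\subseteq\R^n$ be the set where all elements of $S_1$ are nonnegative. Let $\prob{K(S_1)}$ be the set of probability measures on it with finite moments of all orders, and let $\bK(S_1,S_2)$ consist of those at which all elements of $S_2$ are nonnegative. A moment polynomial is evaluated at a pair $(\mu,\uX)$ by $\y(x^\alpha)\mapsto\int x^\alpha\,d\mu$ and $x_j\mapsto X_j$. The cone $\QM{S_1,S_2}$ consists of the sums of terms
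\[
u^2\y(v^2s),\quad u^2s'\qquad(u,v\in\MP,\ s\in S_1\cup\{1\},\ s'\in S_1\cup S_2).
\]
Its pure counterpart $\qm{S_1,S_2}\subseteq\MM$ consists of the sums of terms $\y(v^2s)$ and $u^2s'$ with $u\in\MM$ and $s'\in S_2$. The ordinary quadratic module in $\px$ is denoted $\QM{S_1}$. A subscript $2r$ on any of these cones restricts each term to degree at most $2r$.

The perturbative Positivstellensatz \cite[Theorem 6.9]{KMV} states the following. If $S_2$ is finite, then $f\ge0$ on $\bK(S_1,S_2)\times K(S_1)$ if and only if for each $\ve>0$ there is an $r$ with
\begin{equation}\label{e:kmv}
f+\ve\sum_{j=1}^n\Bigg(\sum_{k=0}^r\frac{x_j^{2k}}{k!}+\sum_{\substack{k,\ell\ge1\\k\ell\le r}}\frac{\y(x_j^{2k})^\ell}{(k!)^\ell\ell!}\Bigg)\in\QM{S_1,S_2}.
\end{equation}

\subsection*{Main results}

Fix any sequence $1\le a_1\le a_2\le\cdots$ and put
\[
\Phi_r=\sum_{j=1}^n\sum_{k=0}^r\frac{x_j^{2k}}{(a_1\cdots a_k)^2},\qquad
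\tau_r=\sum_{k=1}^r\frac1{a_k},\qquad
\delta_r=\frac{\log^4(2+\tau_r)}{(2+\tau_r)^2}.
\]
Our perturbation is $\Phi_r+\y(\Phi_r)$. For $a_k=\sqrt k$ it is, up to the constant term, the perturbation in \eqref{e:kmv} with all terms $\ell\ge2$ deleted.

\begin{thmA}[Theorems \ref{t:main} and \ref{t:lower}]\label{ta:a}
Let $S_1$ be finite and $d\in\N$. There is a constant $C$ such that every $f\in\MP_d$ that is nonnegative on $\prob{K(S_1)}\times K(S_1)$ satisfies
\[
f+C\|f\|\,\delta_r\,\big(\Phi_r+\y(\Phi_r)\big)\in\QM{S_1,\emptyset}_{2r}\qquad\text{for all }r\ge d.
\]
For one explicit pair $(S_1,f)$ and some $c>0$, the coefficient $C\|f\|\delta_r$ cannot be lowered below $c\delta_r$ for any $r$, even if certificates of arbitrary degree are allowed.
\end{thmA}

For the coefficients $1/(k!)^t$, that is $a_k=k^{t/2}$, the optimal order is therefore $r^{t-2}\log^4r$ if $0\le t<2$, and $(\log\log r)^4/\log^2r$ if $t=2$. For the original perturbation \eqref{e:kmv} it is $r^{-1}\log^4r$ (Remark \ref{r:orig}).

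The next theorem strengthens \eqref{e:kmv} qualitatively, and makes no assumption on the constraints.

\begin{thmA}[Corollary \ref{c:qual} and Proposition \ref{p:CL}]\label{ta:b}
If $\sum_k1/a_k=\infty$, the following are equivalent for arbitrary $S_1$, $S_2$ and $f\in\MP$:
\begin{enumerate}[\rm (i)]
\item $f\ge0$ at all points of $\bK(S_1,S_2)\times K(S_1)$ where $\sup_r(\Phi_r+\y(\Phi_r))$ is finite;
\item for every $\ve>0$ there is an $r$ with $f+\ve(\Phi_r+\y(\Phi_r))\in\QM{S_1,S_2}$.
\end{enumerate}
If $\sum_k1/a_k<\infty$, then {\rm(i)} does not imply {\rm(ii)}, even for $n=4$ and $S_1=S_2=\emptyset$.
\end{thmA}

When $a_k\to\infty$ and $S_2$ is finite, the finiteness condition in (i) can be dropped, so \eqref{e:kmv} is a consequence. For finite $S_1$ and $S_2$ we also obtain a rate $\delta_r^\theta$ with $\theta>0$ (Corollary \ref{c:S2}). No single exponent works for all $S_2$ (Example \ref{ex:S2}).

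Constant sequences $a_k$ give an effective form of the archimedean Positivstellensatz.

\begin{thmA}[Corollary \ref{c:arch}]\label{ta:c}
Let $S_1$ be finite and $\QM{S_1}$ archimedean. If $f\ge0$ on $\prob{K(S_1)}\times K(S_1)$, then $f+Cr^{-2}\log^4r\in\QM{S_1,\emptyset}_{2r}$ for some $C$ and all large $r$. This order is optimal.
\end{thmA}

Theorems \ref{ta:a}--\ref{ta:c} also hold for pure moment polynomials, with $\qm{S_1,S_2}$ and the perturbation $\y(\Phi_r)$, and for ordinary polynomials, with $\QM{S_1}$ and $\Phi_r$. Our last result concerns the setting of \cite{Las06,KMS}. Its upper bound uses the effective Positivstellensatz for the cube announced in \cite{BGH}.

\begin{thmA}[Theorem \ref{t:free} and Proposition \ref{p:CL}]\label{ta:d}
If $f\in\px$ is nonnegative on $\R^n$, then $f+C\tau_r^{-4}\Phi_r$ is a sum of squares for some $C$ and all $r\ge\deg f$. The order $\tau_r^{-4}$ is optimal for $n=4$.
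\end{thmA}

For the coefficients $1/(k!)^t$ with $t<2$, the required degree is thus of order $\ve^{-1/(4-2t)}$. The bound of \cite{KMS} is $\ve^{-1/(1-t)}$, for $t<1$. Unlike theirs, our constants are not explicit. We also do not determine the order for the subclass of \emph{unconstrained} moment polynomials; it lies between $\tau_r^{-4}$ and $\delta_r$.

\section{Preliminaries}

We treat three settings simultaneously, according to the following table.
\[
\begin{array}{l|lll}
 &\cA&Q&\cE\\\hline
\text{general}&\MP&\QM{S_1,S_2}&\{\y,\id\}\\
\text{pure}&\MM&\qm{S_1,S_2}&\{\y\}\\
\text{classical }(S_2=\emptyset)&\px&\QM{S_1}&\{\id\}
\end{array}
\]
Write $K=K(S_1)$ and $\Theta_r=\sum_{E\in\cE}E(\Phi_r)$. In evaluations, $\uX$ is ignored in the pure setting and $\mu$ in the classical one. In each setting, $Q$ is stable under multiplication by squares and contains $E(\QM{S_1})$ for $E\in\cE$. We write $u\preceq v$ if $v-u\in Q$. Positive constants $C,c$ may change from line to line. They may depend on $n,d,S_1,S_2$, the sequence $(a_k)$ and exponents declared fixed, but not on $r$.

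We use the following standard facts without further comment.
\begin{itemize}
\item Nonnegative univariate polynomials and binary forms are sums of squares. A polynomial nonnegative on $[0,\infty)$ equals $\sigma_0+t\sigma_1$ with sums of squares $\sigma_i$ and no cancellation of leading terms.
\item If $|\alpha|=2k$, then $\sum_it_i^{2k}\pm t^\alpha$ is a sum of squares (Hurwitz).
\item A complex polynomial of degree at most $k$ that is bounded by $1$ on $[-1,1]$ is bounded by $\max(1,2|t|)^k$ on $\R$ (Chebyshev, Bernstein).
\end{itemize}
For even $\ell$, substitute $(p,\y(p))$ into the nonnegative form $s^\ell-t^\ell-\ell t^{\ell-1}(s-t)$ and apply $\y$. This gives Jensen's inequality (cf.\ \cite[Lemma 2.2]{KMV}):
\begin{equation}\label{e:jensen}
E(p)^\ell\preceq E(p^\ell)\qquad(p\in\px,\ E\in\cE).
\end{equation}

\begin{lemma}\label{l:dom}
For each $d$ there is a $C_d$ with $C_d\|u\|\Theta_d\pm u\in Q_{2d}$ for all $u\in\cA_d$. Hence, if $u$ lies in the closure of $Q_{2r}$, then $u+\ve\Theta_{2r}\in Q_{4r}$ for all $\ve>0$.
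\end{lemma}

\begin{proof}
Consider a monomial $u=\prod_iu_i$ with $u_i=E_i(x^{\alpha_i})$. Let $\ell_i$ be the power of two with $d<\ell_i|\alpha_i|\le2d$. Then $\ell_i\ge2$ and $\sum1/\ell_i<1$. Append factors equal to $1$ to make this sum equal to $1$. The largest exponent $\ell$ then occurs at least twice, and we merge two such factors using $\pm2(u_iu_j)^{\ell/2}\preceq u_i^\ell+u_j^\ell$. Repeating this gives $\pm u\preceq\sum_iu_i^{\ell_i}$ within degree $2d$. By \eqref{e:jensen} and Hurwitz's theorem, $u_i^{\ell_i}\preceq\sum_jE_i(x_j^{\ell_i|\alpha_i|})\preceq C\Theta_d$.
\end{proof}

A linear functional $L$ on $\cA_{2r}$ is called \emph{admissible} if it is nonnegative on $Q_{2r}$ and $L(\Theta_r)\le1$. Then $L(1)\le1$, and $L\circ E$ is admissible in the classical setting for each $E\in\cE$.

\begin{lemma}\label{l:dual}
Let $\gamma_r=\delta_r$ or $\gamma_r=\tau_r^{-4}$, and let $f\in\cA_d$ with $\|f\|\le\kappa$. Suppose that $L(f)\ge-C_1\kappa\gamma_r$ for all admissible $L$ whenever $\tau_r\ge C_1$. Then $f+C\kappa\gamma_r\Theta_r\in Q_{2r}$ for all $r\ge d$.
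\end{lemma}

\begin{proof}
For bounded $\tau_r$, use Lemma \ref{l:dom}. Otherwise let $r'=\lfloor r/2\rfloor$, so that $\tau_{r'}\ge(\tau_r-1)/2$ and $\gamma_{r'}\le C\gamma_r$. By homogeneity and the bipolar theorem, $f+C_1\kappa\gamma_{r'}\Theta_{r'}$ lies in the closure of $Q_{2r'}$. Now apply the second statement of Lemma \ref{l:dom}.
\end{proof}

From now on, $\ell\ge2$ and $\ell'$ denote powers of two. Given $L$, put $\|u\|_\ell=L(u^\ell)^{1/\ell}$. The next lemma collects the familiar inequalities for pseudo-expectations.

\begin{lemma}\label{l:norms}
Let $L$ be nonnegative on $Q_{2r}$ with $L(1)\le1$. As long as the powers involved have degree at most $2r$:
\begin{enumerate}[\rm (1)]
\item $\|u+v\|_\ell\le\|u\|_\ell+\|v\|_\ell$;
\item $|L(u)|\le\|u\|_\ell\le\|u\|_{2\ell}$, and $\|u_1\cdots u_m\|_\ell\le\prod_i\|u_i\|_{\ell\ell'}$ if $m\le\ell'$;
\item $\|E(p)\|_\ell^\ell\le L(E(p^\ell))$ for $p\in\px$;
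\item if $F,G\in\R[t]$ and $|F|\le G$ on $\R$, then $\|F(u)\|_\ell\le\|G(u)\|_\ell$. If $u=E(p^2)$, it suffices that $|F|\le G$ on $[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), optimize $(u+v)^\ell\preceq\theta^{1-\ell}u^\ell+(1-\theta)^{1-\ell}v^\ell$ over $0<\theta<1$. For (2), iterate the Cauchy--Schwarz inequality. Part (3) is \eqref{e:jensen}. For (4), write $G^\ell-F^\ell$ as $\sigma_0$ or as $\sigma_0+t\sigma_1$.
\end{proof}

The sum $\tau_r$, known from Bang's form of the Denjoy--Carleman theorem \cite{Ban53}, enters through the following estimate.

\begin{lemma}\label{l:growth}
Let $\gamma,b_1,\dots,b_m>0$. If $P\in\C[t]$ satisfies $|P(t)|\le\prod_k(1+t^2/b_k^2)^{\gamma/2}$ on $\R$, then
\[
|P(z)|\le\prod_k(1+|z|/b_k)^\gamma\le\exp\Big(\gamma|z|\sum_k1/b_k\Big)\qquad(z\in\C).
\]
\end{lemma}

\begin{proof}
On the upper half-plane, $\log|P(z)|-\gamma\sum_k\log|1-\mathrm iz/b_k|$ is subharmonic and bounded above. It is nonpositive on $\R$, so the maximum principle applies. The lower half-plane is symmetric.
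\end{proof}

\subsection{Comparison with existing work}

For ordinary polynomials, qualitative perturbation theorems with constraints are in \cite{LN07,Las13} and \cite[Corollary 6.14]{KMV}. The proof of \eqref{e:kmv} in \cite{KMV} uses unbounded operators, and the terms with $\ell\ge2$ provide analytic vectors for them. Our proof is finite-dimensional and does not use \eqref{e:kmv}.

The order $r^{-2}\log^4r$ for ordinary polynomials and archimedean modules is due to Zhao and Gan \cite{ZG} and to the authors of \cite{BGH}. The proof in \cite{ZG} starts from a Stengle identity, removes products of generators with a rational function of Newman type \cite{New64}, and ends with a Chebyshev step. Lemmas \ref{l:KS}--\ref{l:one} run along the same lines, and we claim no novelty for this scheme. We give the proofs because no ball constraint is available here. Likewise, the constraints $h_i$ in Theorem \ref{t:lower} are a variant of the examples in \cite{BGH,ZG}. Squared kernels were used for the cube in \cite{GKV}, and reweighting a functional by a square is a standard rounding device \cite{BKS}.

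What is new here is the cutoff for arbitrary weights (Section \ref{s:cut}), the passage to unbounded sets (Lemma \ref{l:glue}), the simultaneous localization of unbounded moments (Section \ref{s:mom}), and lower bounds for all weights with no restriction on the degree (Section \ref{s:low}).

\section{Polynomial cutoffs}\label{s:cut}

This section builds a supply of polynomials that behave like bounded functions under every admissible functional. In Sections \ref{s:cut}--\ref{s:mom}, all lemmas assume that $\tau=\tau_r$ exceeds a suitable constant. Let $q$ be the power of two with $\tau/16<q\le\tau/8$, and let
\[
W(t)=\prod_{k=1}^r\max(1,|t|/a_k)=\max_{0\le k\le r}\frac{|t|^k}{a_1\cdots a_k}.
\]

\begin{lemma}\label{l:chi}
There are an absolute constant $C_0\ge1$ and $\chi\in\R[t]$ with $\deg\chi\le r/q-1$ such that
\[
(1+|t|)|\chi(t)|\le C_0W(t)^{1/q},\qquad|1-\chi(t)|\le C_0|t|W(t)^{1/q}\qquad(t\in\R).
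\]
\end{lemma}

\begin{proof}
For odd $m$, the formula $F_m(\sin\theta)=\cos\theta\cos m\theta+\mathrm i\sin m\theta$ defines a polynomial of degree $m+1$. It satisfies $F_m(0)=1$, $F_m'(0)=\mathrm im$, and $|F_m|\le1$ on $[-1,1]$.

For $j\ge1$ let $n_j$ be the number of $k\le r$ with $2^{j-1}\le a_k<2^j$, so that $\sum_jn_j2^{-j}\ge\tau/2$. For each $j$ with $n_j\ge2q$, let $m_j$ be the largest odd integer with $m_j+1\le n_j/q$. Let $P$ be the imaginary part of $\prod_jF_{m_j}(t/2^{j+1})$. The $j$th factor is bounded by $\max(1,|t|/2^j)^{n_j/q}$ on $\R$. Hence $|P|\le W^{1/q}$ and $\deg P\le r/q$. Moreover $P(0)=0$, and
\[
P'(0)=\sum_jm_j2^{-j-1}\ge\frac12\sum_{j\ge1}\Big(\frac{n_j}q-3\Big)2^{-j}\ge\frac12\Big(\frac\tau{2q}-3\Big)\ge\frac12.
\]
Put $\chi=P/(P'(0)t)$. The claims are clear for $|t|\ge1$. For $|t|\le1$ they follow from Cauchy's estimates, because $\chi(0)=1$ and $|P(z)|\le\exp(16|z|)$ by Lemma \ref{l:growth}.
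\end{proof}

An \emph{atom} is a polynomial $C_0^{-1}\chi(x_j/R)$ or $C_0^{-1}(x_j/R)\chi(x_j/R)$ with $R\ge1$. We say that $u\in\px$ has \emph{type} $(b,B)$ if it is a linear combination of products of at most $b$ atoms, with coefficients whose absolute values sum to at most $B$. A product of polynomials of types $(b,B)$ and $(b',B')$ has type $(b+b',BB')$. Put
\[
\zeta_R=\prod_{j=1}^n\chi(x_j/R).
\]
For fixed $e$ and $p\in\px_e$, the polynomial $\zeta_R^ep$ has type $(C,CR^{\deg p}\|p\|)$.

\begin{lemma}\label{l:type}
Let $L$ be admissible in the classical setting.
\begin{enumerate}[\rm (1)]
\item If $u$ has type $(b,B)$, then $\deg u\le br/q$, and $\|u\|_\ell\le B$ whenever $b\ell\le q$.
\item For fixed $\ell$, we have $\|1-\zeta_R\|_\ell\le C/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_j=\sum_{k\le r}x_j^{2k}/(a_1\cdots a_k)^2$, so that $W(x_j)^2\le\varphi_j$ and $L(\varphi_j)\le1$. An atom $v$ in the variable $x_j$ satisfies $v^{2q}\le\varphi_j$ on $\R$, whence $\|v\|_{2q}\le1$. Now (1) follows from Lemma \ref{l:norms}. Similarly, $(1-\chi(x_j/R))^\ell\le(C_0/R)^\ell(x_j^{2\ell}+\varphi_j)$ on $\R$. This gives (2) for each factor of $\zeta_R$, and a telescoping sum gives it for the product.
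\end{proof}

\section{Polynomial positivity on unbounded sets}\label{s:cl}

In this section we work in the classical setting, with $S_1=\{g_1,\dots,g_N\}$ and fixed $d\ge1$. We first bound $L(p)$ from below at a single scale $R$, and then glue the scales together. Write $g^I=\prod_{i\in I}g_i$ for $I\subseteq\{1,\dots,N\}$. The first lemma is the usual parametrized Stengle identity, cf.\ \cite{Del84}.

\begin{lemma}\label{l:KS}
There are $m\ge1$ and $C$ such that every $p\in\px_d$ with $\|p\|\le1$ and $p\ge0$ on $K$ satisfies
\begin{equation}\label{e:KS}
p\sum_I\sigma_Ig^I=p^{2m}+\sum_I\sigma_I'g^I,
\end{equation}
where $\sigma_I,\sigma_I'$ are sums of squares whose degrees and norms are at most $C$.
\end{lemma}

\begin{proof}
The set of such $p$ is compact and semialgebraic. By \cite[Theorem 2.7.2]{BCR}, it is a finite union of basic closed sets $Z$. The polynomial $(p,x)\mapsto p(x)$ is nonnegative on $Z\times K$. The Krivine--Stengle Positivstellensatz \cite[Theorem 2.2.1]{Mar08} gives an identity of the form \eqref{e:KS} in the variables $(p,x)$, which also involves the inequalities defining $Z$. Specialize it at $p\in Z$, and multiply by an even power of $p$ to make $m\ge1$ independent of $Z$.
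\end{proof}

\begin{lemma}[cf.\ {\cite[Section 5]{ZG}}]\label{l:prod}
Let $G=\prod_{i=1}^N(1+t_i^2)$. For every integer $J\ge1$ there is $H\in\R[t_1,\dots,t_N]$ such that $H-1$ is a sum of squares, $\deg H\le CJ$, $\|H\|\le\exp(CJ^2)$, and
\[
H\cdot(t^I+C2^{-J}G)\in\QM{\{t_1,\dots,t_N\}}_{CJ}\qquad\text{for all }I.
\]
\end{lemma}

\begin{proof}
We may assume $I\ne\emptyset$. Expand $z^I$ in the variables $1-z_i$. By Hurwitz's theorem, each nonconstant monomial in this expansion is bounded, modulo sums of squares, by $2^{-N-1}+C\sum_{i\in I}(1-z_i)^{2N}$. Also, $(1-z^2)^{2N}-(1-z)^{2N}=(1-z)^{2N}((1+z)^{2N}-1)$ lies in $\QM{\{z\}}$. So there is a $C_1$ such that
\begin{equation}\label{e:fixed}
z^I-\sum_{i\in I}\vartheta(z_i)\in\QM{\{z_1,\dots,z_N\}},\qquad\vartheta(z)=\frac1{2N}-C_1(1-z^2)^{2N}.
\end{equation}

Let $\eta=2^{-J}$, let $M$ be a large fixed integer, and write
\[
A(t)=\prod_{j=-J}^J(1+2^jt)^{2M}=A_0(t)+tA_1(t)
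\]
with even polynomials $A_0,A_1$. These have nonnegative coefficients and constant terms at least $1$. Put $\rho=A_0/A_1$ and $z=t/\rho$. For $t>0$ we have $z=(1-\kappa)/(1+\kappa)$ with $\kappa=A(-t)/A(t)\in[0,1)$. Estimating $\kappa$ by a single factor gives three cases.
\begin{itemize}
\item If $\eta\le t\le1/\eta$, then $\kappa\le9^{-M}$. So $\vartheta(z)\ge0$ and $\rho\le2t$.
\item If $t\le\eta$, then $\kappa\le(1-t/\eta)/(1+t/\eta)$. So $z\ge t/\eta$ and $\rho\le\eta$.
\item If $t\ge1/\eta$, then $\kappa\le(\eta t-1)/(\eta t+1)$. So $z\ge1/(\eta t)$ and $\rho\le\eta t^2$.
\end{itemize}
By symmetry, $0<\rho\le1+t^2$ and $\rho\,\vartheta(z)\ge-C_1\eta(1+t^2)$ on all of $\R$.

Now invert all $A_0(t_i)$ and $A_1(t_i)$. The univariate inequalities just obtained then have sums of squares certificates, and $z(t_i)$ lies in the quadratic module generated by $t_i$. Modulo the quadratic module generated by $t_1,\dots,t_N$, \eqref{e:fixed} yields
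\[
t^I=\prod_{i\in I}\rho(t_i)\prod_{i\in I}z(t_i)\succeq\sum_{i\in I}\rho(t_i)\vartheta(z(t_i))\prod_{j\in I\setminus\{i\}}\rho(t_j)\succeq-NC_1\eta\,G.
\]
A fixed even power $H$ of $\prod_iA_0(t_i)A_1(t_i)$ clears all denominators. It has the stated properties, since $\deg A\le CJ$ and $\|A\|\le\exp(CJ^2)$.
\end{proof}

Call $\phi\in\px$ a \emph{test polynomial} for $L$ if $\deg\phi\le r/2$ and $\|\phi\|_4\le1$. Then $L_\phi=L(\phi^2\,\cdot\,)$ is nonnegative on $\QM{S_1}_r$. By the Cauchy--Schwarz inequality and Lemma \ref{l:type},
\begin{equation}\label{e:test}
|L_\phi(v)|\le B\qquad\text{for all $v$ of type }(q/2,B).
\end{equation}

\begin{lemma}\label{l:one}
There is a fixed $e>d$ with the following property. If $L$ is admissible, $p$ is as in Lemma \ref{l:KS}, $1\le R\le\tau$, and $\phi$ is a test polynomial, then
\begin{equation}\label{e:one}
L_\phi(\zeta_R^{2e}p)\ge-CR^d\big(\beta L_\phi(1)+\tau^{-d-4}\big)
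\end{equation}
holds with $\beta=\delta_r$.
\end{lemma}

\begin{proof}
Let $e_0$ bound the degrees of the $g_i$, and put $\tilde g_i=\zeta_R^{2e_0}g_i\in\QM{S_1}$. Choose $e>d$ larger than $Ne_0$ plus the degree bound of Lemma \ref{l:KS}. For a small $c_0>0$, the polynomial $s=c_0R^{-d}\zeta_R^{2e}p$ has type $(C,\frac12)$. Multiplying \eqref{e:KS} by $(c_0R^{-d}\zeta_R^{2e})^{2m}$ gives
\[
s\sum_I\tilde\sigma_I\tilde g^I=s^{2m}+\sum_I\tilde\sigma'_I\tilde g^I,
\]
where $\tilde\sigma_I,\tilde\sigma_I'$ are sums of squares. They and the $\tilde g_i$ have type $(C,\tau^C)$.

Take $H$, $G$ and $\eta=C2^{-J}$ from Lemma \ref{l:prod}, and substitute $t_i=\tilde g_i$. Then
\[
P=H\sum_I\tilde\sigma_I(\tilde g^I+\eta G),\qquad P'=H\sum_I\tilde\sigma_I'(\tilde g^I+\eta G)
\]
lie in $\QM{S_1}$, and
\begin{equation}\label{e:PP}
sP-P'=H\cdot(s^{2m}-\eta U),\qquad U=G\sum_I(\tilde\sigma_I'-s\tilde\sigma_I).
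\end{equation}
Here $U$ has type $(C,\tau^C)$ and does not depend on $J$. Let $k=\lfloor c\tau\rfloor$ and $\epsilon=\frac12k^{-4m}$. Choose $J\le C\log\tau$ so that $\eta U/\epsilon$ has type $(C,\frac14)$. Then $H$ and $P$ have type $(C\log\tau,B)$ with $B=\exp(C\log^2\tau)$. For small $c$, every polynomial below involves at most $q/2$ atoms per product, and every certificate has degree at most $r$.

Let $T(t)=T_k(1-t)$, where $T_k$ is the Chebyshev polynomial. Its coefficients have absolute sum $T_k(2)\le4^k$. On $\R$ we have
\[
tT(t)^2\le2+(2t)^{2k+2},\qquad t\le1+t^{2k},\qquad\tfrac12T(t)^2t^{2m}\le T(t)^2(t^{2m}-\epsilon)+C.
\]
The last inequality holds because $t^{2m}\ge2\epsilon$ for $|t|\ge k^{-2}$, while $T$ is bounded for $|t|\le k^{-2}$. Use the three inequalities in turn, together with \eqref{e:test} and \eqref{e:PP}:
\begin{align*}
L_\phi\big(HT(s)^2(s^{2m}-\eta U)\big)&\le L_\phi\big(sT(s)^2P\big)\le3B,\\
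L_\phi\big(HT(s)^2(s^{2m}-\epsilon)\big)&\le3B+\epsilon L_\phi\big(HT(s)^2(\eta U/\epsilon)^{2k}\big)\le4B,\\
L_\phi\big(T(s)^2s^{2m}\big)&\le L_\phi\big(HT(s)^2s^{2m}\big)\le CB.
\end{align*}

Finally, let $\beta_1=C_2\delta_r$. Since $T$ is positive and decreasing on $(-\infty,0]$,
\[
t+\beta_1+\beta_1^{1-2m}T(-\beta_1)^{-2}\,T(t)^2t^{2m}\ge0\qquad(t\in\R).
\]
We have $T(-\beta_1)\ge\frac12\exp(k\sqrt{\beta_1})\ge\frac12\exp(c\sqrt{C_2}\log^2\tau)$. For a large constant $C_2$, substituting $t=s$ therefore gives $L_\phi(s)\ge-\beta_1L_\phi(1)-\tau^{-d-4}$.
\end{proof}

\begin{lemma}\label{l:glue}
Fix $e>d$. Let $L$ be admissible, $p\in\px_d$, $\|p\|\le1$ and $\beta\ge\tau^{-4}$. If \eqref{e:one} holds for all $1\le R\le\tau$ and all test polynomials, then $L(p)\ge-C\beta$.
\end{lemma}

\begin{proof}
Write $Z_j=\zeta_{2^j}$, which has type $(n,B)$ with $B=C_0^n$. Let $k$ be a power of two of order $\sqrt\tau$. If $\deg F\le k$ and $|F|\le M$ on $[-4B,4B]$, then $|F(t)|\le M(1+(t/2B)^k)$ on $\R$. By Lemmas \ref{l:norms} and \ref{l:type},
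\begin{equation}\label{e:calc}
\|F(Z_j)\|_\ell\le M(1+2^{-k})\qquad\text{for all }\ell\le\tau^{1/4}.
\end{equation}
The function $(t^{2e}+(1-t)^{2e})^{-1/2}$ is smooth. By Jackson's theorem there is a polynomial $\Pi$ such that $\Xi=(t^{2e}+(1-t)^{2e})\Pi^2-1$ has degree at most $k$ and satisfies $|\Xi|\le\tau^{-4}$ on $[-4B,4B]$.

Let $J=\lfloor\log_2\tau\rfloor$, and for $j\le J$ put
\[
v_j=(1-Z_j)^e\Pi(Z_j),\qquad\Lambda_j=v_0\cdots v_{j-1},\qquad\phi_j=\Pi(Z_j)\Lambda_j.
\]
By \eqref{e:calc}, $\|v_j\|_\ell\le1+2\tau^{-4}$ for all $\ell\le\tau^{1/4}$. For fixed $\ell$, Lemma \ref{l:type}(2) gives $\|v_j\|_\ell\le C2^{-je}$. Use the second bound for $v_{j-1}$ and the first for the other factors of $\Lambda_j$. This shows $\|\Lambda_j\|_\ell+\|\phi_j\|_\ell\le C2^{-je}$ for fixed $\ell$. Also $\deg\phi_j\le CkJr/q\le r/2$, so $c\phi_j$ is a test polynomial.

Summing the identities $\Lambda_j^2(1+\Xi(Z_j))=\phi_j^2Z_j^{2e}+\Lambda_{j+1}^2$ gives
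\[
1=\sum_{j<J}\phi_j^2Z_j^{2e}+\Lambda_J^2-\sum_{j<J}\Lambda_j^2\,\Xi(Z_j).
\]
Multiply by $p$ and apply $L$. Since $\|p\|_2\le C$ by Lemma \ref{l:dom},
\[
L(p)\ge-C\sum_{j<J}2^{jd}\big(\beta4^{-je}+\tau^{-d-4}\big)-C\tau^{-2e}-C\tau^{-4}\ge-C\beta.\qedhere
\]
\end{proof}

Lemmas \ref{l:one} and \ref{l:glue} and homogeneity give the following statement.

\begin{proposition}\label{p:cl}
Let $\tau_r$ be large, and let $L$ be nonnegative on $\QM{S_1}_{2r}$. If $p\in\px_d$ is nonnegative on $K$, then $L(p)\ge-C\delta_r\|p\|L(\Phi_r)$.
\end{proposition}

\subsection{Polynomials without constraints}

Here we use the following theorem from \cite[Section 2.3]{BGH}, where it is announced with a Lean proof. For all $n,d$ there is a $C$ such that every $p\in\px_d$ with $0\le p\le1$ on $[-1,1]^n$ satisfies $p+Ck^{-4}\in\QM{\{1-x_1^2,\dots,1-x_n^2\}}_{2k}$ for all $k\ge C$. Only Theorem \ref{t:free} depends on it.

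\begin{theorem}\label{t:free}
If $p\in\px_d$ is nonnegative on $\R^n$, then $p+C\|p\|\tau_r^{-4}\Phi_r$ is a sum of squares for all $r\ge d$.
\end{theorem}

\begin{proof}
Let $\|p\|\le1$ and $e=d+1$. By Lemmas \ref{l:glue} and \ref{l:dual}, it suffices to prove \eqref{e:one} with $\beta=\tau^{-4}$. For a small $c_0$, the polynomials $y_0=c_0\zeta_R$ and $y_j=c_0\zeta_Rx_j/R$ have type $(n,\frac12)$. Homogenization gives $c_0^{2e}\zeta_R^{2e}p=R^d\tilde p(y)$, where $\tilde p$ is a nonnegative form of degree $2e$ with $\|\tilde p\|\le1$.

Write $\tilde p+Ck^{-4}=\sigma+\sum_{j=0}^n\sigma_j\cdot(1-t_j^2)$ with sums of squares of degree at most $2k$. The $\sigma_j$ are bounded by a constant on $[-\frac12,\frac12]^{n+1}$, so $\|\sigma_j\|\le C^k$. Since $1-t^2+t^{2k'}\ge0$ on $\R$, \eqref{e:test} gives
\[
L_\phi\big(\sigma_j(y)(1-y_j^2)\big)\ge-L_\phi\big(\sigma_j(y)y_j^{2k'}\big)\ge-C^k4^{-k'}\ge-2^{-k}
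\]
when $k'$ is a large fixed multiple of $k$ and $k=\lfloor c\tau\rfloor$. This proves \eqref{e:one}.
\end{proof}

\section{The effective Positivstellensatz for moment polynomials}\label{s:mom}

We now return to all three settings. The plan is to split an admissible functional into pieces on which the low-order moments are nearly constant. Proposition \ref{p:cl} then shows that each piece is close to evaluation at a measure. The splitting uses a kernel that resolves small nonnegative quantities more finely than large ones.

\begin{lemma}\label{l:kernel}
Fix $\ell$. For large $k$ there are finitely many $\psi_z\in\R[t]_k$ and $c_z\in\R$ such that, for all $t\ge0$,
\begin{align*}
\Big|1-\sum_z\psi_z(t)^2\Big|&\le Ck^{-3}+C(t/2)^{4k},\\
\sum_z\psi_z(t)^2(t-c_z)^\ell&\le Ck^{-\ell}(t+1/k)^{\ell/2}+C(t/2)^{4k}.
\end{align*}
\end{lemma}

\begin{proof}
Fix a nonzero smooth real function $b$ with compact support in $(0,1)$. Put $b_j=b(j/k)$ and $S=\sum_jb_j^2$, so that $S$ has order $k$. Let $z$ run over the points $\pi(i-\frac12)/k$ for $1\le i\le k$. With $y=1-1/k-t/4$, define
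\[
\psi_z=\frac2{\sqrt{kS}}\sum_{j=1}^{k-1}b_j\cos(jz)T_j(y),\qquad c_z=4(1-1/k-\cos z).
\]
Discrete orthogonality of the cosines gives $\sum_z\psi_z^2=\frac2S\sum_jb_j^2T_j(y)^2$. For $t\ge4$ this is at most $2(t/2)^{2k}$, and $|t-c_z|\le3t$. Both claims follow in this range.

For $0\le t\le4$, write $y=\cos\theta$ with $0\le\theta\le\pi$. Then $1/k\le\sin^2\theta\le2/k+t/2$. Repeated summation by parts gives, for any fixed $A$,
\[
\Big|1-\sum_z\psi_z^2\Big|=\frac1S\Big|\sum_jb_j^2\cos2j\theta\Big|\le C(k\sin\theta)^{-A},\qquad|\psi_z|\le C(1+k|\theta-z|)^{-A}.
\]
The first claim follows with $A=6$. For the second, take $A=\ell+1$, use
$|t-c_z|=4|\cos\theta-\cos z|\le4|\theta-z|(\sin\theta+|\theta-z|)$,
and sum over $z$. The result is at most $Ck^{-\ell}(\sin\theta+1/k)^\ell$.
\end{proof}

The elements $E(x^\alpha)$ with $E\in\cE$ and $1\le|\alpha|\le d$ will be called \emph{coordinates}. Their high powers may be too large under $L$ for Lemma \ref{l:kernel} to be applied to them directly. We therefore first split them into dyadic pieces.

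\begin{lemma}\label{l:loc}
Fix $d$ and $\ell$, and let $L$ be admissible. There are finitely many $\xi_z\in\cA$ of degree at most $r/2$, and real numbers $c_z(w)$, such that for each coordinate $w$,
\[
\Big\|1-\sum_z\xi_z^2\Big\|_2\le C\tau^{-2},\qquad
\sum_zL\big(\xi_z^2(w-c_z(w))^\ell\big)\le C\Big(\frac{\log\tau}\tau\Big)^\ell.
\]
\end{lemma}

\begin{proof}
Let $k$ be the largest power of two below $c\tau/\log\tau$, and let $J$ be maximal with $4^{Jd}\le\sqrt k$. Put $h=2d+1$, $\omega_{-1}=1$, and $\omega_j=1-\zeta_{2^j}^d$ for $0\le j\le J$. For a coordinate $w=E(x^\alpha)$ we have
\[
x^\alpha=\sum_{j=0}^Ju_jv_j+x^\alpha\omega_J^{2h},\qquad u_j=x^\alpha(\omega_{j-1}^h-\omega_j^h),\quad v_j=\omega_{j-1}^h+\omega_j^h.
\]
The polynomial $u_j$ is $x^\alpha(\omega_{j-1}-\omega_j)$ times a fixed polynomial in $\omega_{j-1},\omega_j$. Hence $(u_j\pm v_j)^2$ has type $(C,C_14^{jd})$ for some constant $C_1$. Put $V_{j,\pm}=C_1^{-1}4^{-jd}E((u_j\pm v_j)^2)$. Then
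\begin{equation}\label{e:split}
w=\frac{C_1}4\sum_{j=0}^J4^{jd}(V_{j,+}-V_{j,-})+E(x^\alpha\omega_J^{2h}).
\end{equation}
Apply Lemma \ref{l:type} to $L\circ E$ and use Lemma \ref{l:norms}(3). For some $c_1>0$ this gives
\begin{equation}\label{e:V}
\begin{gathered}
\|V_{j,\pm}\|_{\ell'}\le1\quad(2\le\ell'\le c_1q),\qquad\|V_{j,\pm}\|_\ell\le C4^{-jh},\\
\|E(x^\alpha\omega_J^{2h})\|_{2\ell}\le C4^{-Jh}\le C/k.
\end{gathered}
\end{equation}

List the elements $V_{j,\pm}$, for all coordinates, as $V_1,\dots,V_M$. Then $M\le C\log\tau$. For tuples $z=(z_1,\dots,z_M)$ put $\xi_z=\prod_i\psi_{z_i}(V_i)$. Then $\sum_z\xi_z^2=\prod_iN_i$, where $N_i=\sum_{z_i}\psi_{z_i}(V_i)^2$. By taking $c$ small, we make $kM/q$ as small as needed. Thus $\deg\xi_z\le r/2$. Moreover, Lemma \ref{l:kernel}, Lemma \ref{l:norms}(4) and \eqref{e:V} give $\|N_i-1\|_{\ell'}\le Ck^{-3}$ for $2\le\ell'\le4M$. By telescoping, each subproduct of $\prod_iN_i$ differs from $1$ by at most $CMk^{-3}\le C\tau^{-2}$ in $\|\cdot\|_2$. This proves the first claim.

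For a family $(p_z)$ in $\cA$, put $[p_z]=(\sum_zL(\xi_z^2p_z^\ell))^{1/\ell}$. This satisfies the triangle inequality, by the proof of Lemma \ref{l:norms}(1). The Cauchy--Schwarz inequality and Lemma \ref{l:kernel} give
\[
[V_i-c_{z_i}]^\ell\le\Big\|\prod_{i'\ne i}N_{i'}\Big\|_2\,\Big\|\sum_{z_i}\psi_{z_i}(V_i)^2(V_i-c_{z_i})^\ell\Big\|_2\le Ck^{-\ell}(\|V_i\|_\ell+1/k)^{\ell/2}.
\]
Similarly, $[E(x^\alpha\omega_J^{2h})]\le C/k$. Define $c_z(w)$ by replacing each $V_i$ in \eqref{e:split} with $c_{z_i}$ and dropping the last term. Then
\[
[w-c_z(w)]\le\frac Ck\sum_{j=0}^J4^{jd}\big(2^{-jh}+k^{-1/2}\big)+\frac Ck\le\frac Ck.\qedhere
\]
\end{proof}

We can now prove the main theorem. The constraints $S_2$ appear in it as a penalty, and $s^-=\max(0,-s)$.

\begin{theorem}[Effective perturbative Positivstellensatz]\label{t:main}
Let $S_1\subset\px$ and $S_2\subset\MM_d$ be finite. There is a $C$ with the following property. If $f\in\cA_d$ and $\lambda\ge0$ satisfy
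\begin{equation}\label{e:pen}
f+\lambda\sum_{s\in S_2}s^-\ge0\qquad\text{on }\prob K\times K,
\end{equation}
then $f+C(\|f\|+\lambda)\delta_r\Theta_r\in Q_{2r}$ for all $r\ge d$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:dual}, it suffices to show $L(f)\ge-C(\|f\|+\lambda)\delta_r$ when $L$ is admissible and $\tau$ is large. Fix $\ell\ge4d$.

\emph{Step 1: a smaller perturbation.} Let $a_k'=2a_{2\ell k}$ and $r'=\lfloor r/2\ell\rfloor$. Let $\Phi',\tau',\delta'$ be formed from this sequence at level $r'$. Then $(\tau-2\ell)/4\ell\le\tau'\le\tau$, so $\delta'\le C\delta_r$. For $k\le r'$, Lemma \ref{l:norms}(3) gives
\[
\|E(x_j^{2k})\|_{2\ell}\le(a_1\cdots a_{2\ell k})^{1/\ell}\le4^{-k}(a_1'\cdots a_k')^2.
\]
Hence $\|E(\Phi')\|_{2\ell}\le2n$.

\emph{Step 2: splitting $L$.} Take $\xi_z$ from Lemma \ref{l:loc}, and put $m_z=L(\xi_z^2)$. If $m_z=0$, then $L(\xi_z^2\,\cdot\,)$ vanishes on $\cA_d$ by the Cauchy--Schwarz inequality, and we discard $z$. Otherwise $L_z=L(\xi_z^2\,\cdot\,)/m_z$ is unital and nonnegative on $Q_r$. Let $\|\cdot\|_z$ denote its $\ell$-norm, and put
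\[
\Delta_z=\max_w\|w-L_z(w)\|_z,\qquad\Gamma_z=1+\max_w\|w\|_z+\max_E\|E(\Phi')\|_z,
\]
where $w$ runs over the coordinates. Note that $\Delta_z\le2\max_w\|w-c_z(w)\|_z$ and $\Delta_z\le2\Gamma_z$. By Lemma \ref{l:loc}, Step 1 and the Cauchy--Schwarz inequality,
\[
\sum_zm_z\Delta_z^\ell\le C(\tau^{-1}\log\tau)^\ell,\qquad\sum_zm_z\Gamma_z^\ell\le C.
\]
So H\"older's inequality gives
\begin{equation}\label{e:avg}
\sum_zm_z\epsilon_z\le C\delta_r,\qquad\text{where }\epsilon_z=\Delta_z^2\Gamma_z^d+\delta_r\Gamma_z^{d+1}.
\end{equation}

\emph{Step 3: rounding $L_z$.} We claim that
\begin{equation}\label{e:cell}
L_z(f)\ge-C(\|f\|+\lambda)\epsilon_z.
\end{equation}
Proposition \ref{p:cl} applies to $L_z\circ E$ with the sequence $(a_k')$ at level $r'$. If $K=\emptyset$, taking $p=-1$ gives $1\le C\delta_r\Gamma_z$. Then \eqref{e:cell} follows from $|L_z(f)|\le C\|f\|\Gamma_z^d$.

Assume $K\ne\emptyset$. Let $\mathbf w$ be the vector of coordinates and $\bar{\mathbf w}=L_z(\mathbf w)$. Let $F$ be a polynomial of degree at most $d$. In its Taylor expansion at $\bar{\mathbf w}$, the linear term vanishes under $L_z$. Hence Lemma \ref{l:norms}(2) gives
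\begin{equation}\label{e:taylor}
|L_z(F(\mathbf w))-F(\bar{\mathbf w})|\le C\|F\|\Delta_z^2\Gamma_z^d.
\end{equation}
Let $\mathcal M$ be the convex set of vectors $(\int x^\alpha\,d\nu)_{1\le|\alpha|\le d}$ with $\nu\in\prob K$. For $E\in\cE$, let $\rho$ be the distance from $(L_z(E(x^\alpha)))_\alpha$ to $\mathcal M$. Then $\rho\le C\Gamma_z$. If $\rho>0$, separation gives a unit vector $(b_\alpha)$ such that
\[
p=\sum_\alpha b_\alpha\big(x^\alpha-L_z(E(x^\alpha))\big)-\rho\ge0\quad\text{on }K.
\]
Here $\|p\|\le C\Gamma_z$ and $L_z(E(p))=-\rho$. So Proposition \ref{p:cl} yields $\rho\le C\delta_r\Gamma_z^2$.

Consequently, there is $\mathbf w'\in\mathcal M^{\cE}$ with $|\mathbf w'-\bar{\mathbf w}|\le C\min(\Gamma_z,\delta_r\Gamma_z^2)$. Together with \eqref{e:taylor}, this gives
\[
|L_z(F(\mathbf w))-F(\mathbf w')|\le C\|F\|\epsilon_z.
\]
Let $\mu,\nu\in\prob K$ represent the components of $\mathbf w'$ that belong to $\y$ and $\id$, respectively. For $s\in S_2$ we have $L_z(s)\ge0$, and therefore $s(\mu)\ge-C\epsilon_z$. Now write $f=F(\mathbf w)$ with $F$ affine in the coordinates $x^\alpha$. Then $F(\mathbf w')=\int f(\mu,\uX)\,d\nu(\uX)$, and this is at least $-C\lambda\epsilon_z$ by \eqref{e:pen}. This proves \eqref{e:cell}.

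\emph{Step 4: conclusion.} By Lemma \ref{l:loc}, $L(f)\ge\sum_zm_zL_z(f)-C\|f\|\tau^{-2}$. Now combine \eqref{e:cell} and \eqref{e:avg}.
\end{proof}

\subsection{Consequences}

We use the Richter--Tchakaloff theorem \cite[Theorem 1.24]{Sch17}: finite moments of order at most $d$ of a probability measure on $K$ are also the moments of one with at most $\binom{n+d}d$ atoms in $K$.

\begin{corollary}\label{c:qual}
Suppose $\sum_k1/a_k=\infty$, and let $S_1,S_2$ be arbitrary. The following are equivalent for $f\in\cA$:
\begin{enumerate}[\rm (i)]
\item $f\ge0$ at all points of $\bK(S_1,S_2)\times K$ where $\sup_r\Theta_r<\infty$;
\item for every $\ve>0$ there is an $r$ with $f+\ve\Theta_r\in Q$;
\item for every $\ve>0$ we have $f+\ve\Theta_r\in Q_{2r}$ for all large $r$.
\end{enumerate}
If $a_k\to\infty$ and $S_2$ has bounded degree, then {\rm(i)} is equivalent to $f\ge0$ on $\bK(S_1,S_2)\times K$.
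\end{corollary}

\begin{proof}
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. The last statement follows from the Richter--Tchakaloff theorem, since $\sup_r\Theta_r$ is then finite at finitely supported measures.

Assume (i) and fix $\ve>0$. We may replace $S_1,S_2$ with countable subsets that are dense in each degree. Exhaust them by increasing finite sets $S_1^i,S_2^i$. We claim that for some $i$,
\begin{equation}\label{e:claim}
f+\ve\Theta_i+i\sum_{s\in S_2^i}s^-\ge0\qquad\text{on }\prob{K(S_1^i)}\times K(S_1^i).
\end{equation}
Otherwise \eqref{e:claim} fails at some $(\mu_i,\uX_i)$ for every $i$. Let $d\ge\deg f$. By Lemma \ref{l:dom}, $f^2\le C\Theta_{2d}$ at every point. So $\Theta_i(\mu_i,\uX_i)$ and $f(\mu_i,\uX_i)$ are bounded. Along a subsequence, $\uX_i\to\uX$ and $\mu_i\to\mu$ weakly, with convergence of all moments. The limit lies in $\bK(S_1,S_2)\times K$ and satisfies $\sup_r\Theta_r<\infty$ and $f\le-\ve$. This contradicts (i).

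Now apply Theorem \ref{t:main} to $f+\ve\Theta_i$ and $S_1^i,S_2^i$. Since $\delta_r\to0$, we get $f+2\ve\Theta_r\in Q_{2r}$ for all large $r$.
\end{proof}

\begin{corollary}\label{c:S2}
Let $S_1,S_2$ be finite, and let $f\in\cA$ be nonnegative on $\bK(S_1,S_2)\times K$. There are $C,\theta>0$ such that $f+C\delta_r^\theta\Theta_r\in Q_{2r}$ for all large $r$.
\end{corollary}

\begin{proof}
Let $d$ bound the degrees of $f$ and $S_2$. For $0<\ve\le1$, let $\lambda(\ve)$ be the least $\lambda\ge0$ for which $f+\ve\Theta_{2d}$ satisfies \eqref{e:pen}. It is finite. Indeed, otherwise the preceding argument gives a limit of points with bounded $\Theta_{2d}$. The moments of order at most $d$ converge, and the Richter--Tchakaloff theorem turns the limit into a feasible point with $f\le-\ve$.

By the same theorem and quantifier elimination, the nonincreasing function $\lambda(\ve)$ is semialgebraic. So $\lambda(\ve)\le C\ve^{-N}$ for some $N$ \cite[Proposition 2.6.1]{BCR}. Apply Theorem \ref{t:main} to $f+\ve\Theta_{2d}$ with $\ve=\delta_r^{1/(N+1)}$.
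\end{proof}

\begin{corollary}\label{c:arch}
Let $S_1,S_2$ be finite, let $\QM{S_1}$ be archimedean, and let $f\ge0$ on $\bK(S_1,S_2)\times K$. Then $f+Cr^{-\theta}\in Q_{2r}$ for some $C,\theta>0$ and all large $r$. If $S_2=\emptyset$, then $f+Cr^{-2}\log^4r\in Q_{2r}$ for all large $r$, and this order is optimal.
\end{corollary}

\begin{proof}
Suppose $N-\sum_jx_j^2\in\QM{S_1}_{2r_0}$ with $N\ge1$, and take $a_k=\sqrt{2N}$. Since $N^k-x_j^{2k}$ is $N-x_j^2$ times a sum of squares, $4n-\Theta_r\in Q_{2r+2r_0}$. The upper bounds now follow from Corollary \ref{c:S2} and Theorem \ref{t:main}.

For $S_2=\emptyset$, the homomorphism $\pi:\MP\to\px$ that fixes $\px$ and sends $\y(p)$ to $p$ maps $Q_{2r}$ into $\QM{S_1}_{2r}$. So optimality is inherited from the classical lower bounds in \cite[Section 2.1]{BGH} and \cite[Theorem 1.1]{ZG}.
\end{proof}

In particular, the errors of the semidefinite hierarchies in \cite[Corollaries 5.1 and 5.2]{KMV} obey these upper bounds.

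\section{Optimality}\label{s:low}

This section proves the lower bounds in Theorems \ref{ta:a}, \ref{ta:b} and \ref{ta:d}. It is enough to work in the classical setting. Indeed, for $S_2=\emptyset$ the homomorphism $\pi$ above maps $Q$ into $\QM{S_1}$, maps $\Theta_r$ to $|\cE|\Phi_r$, and maps both $f\in\px$ and $\y(f)$ to $f$.

We begin with a maximal term argument. An estimate of this kind also underlies the compact lower bound in \cite{ZG}.

\begin{lemma}\label{l:trop}
There is a $c>0$ such that the following holds for all small $\beta>0$. If $s_1,s_2,s_3\in\R[u,v]$ are nonnegative on $[-\beta,\beta]^2$ and satisfy
\begin{equation}\label{e:uv}
1+s_1u+s_2v\le s_3\cdot(uv+\beta^5)
\end{equation}
there, then some $|s_i|$ exceeds $\exp(c\log^2\beta)$ somewhere on the complex bidisc $|u|,|v|\le\sqrt\beta$.
\end{lemma}

\begin{proof}
Put $\lambda=\log(1/\beta)$, and suppose $|s_i|\le\exp\Lambda$ on the bidisc for all $i$. Write
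\[
(H_1,H_2,H_3)=(us_1,\,vs_2,\,uvs_3)=\sum_\alpha c_\alpha u^{\alpha_1}v^{\alpha_2}
\]
with $c_\alpha\in\R^3$, which we measure in the maximum norm. Cauchy's estimates give $\log|c_\alpha|\le\Lambda+|\alpha|\lambda/2$. By \eqref{e:uv} at the origin, $|c_{(1,1)}|\ge1$. Consider the convex function
\[
\varphi(\xi)=\max_\alpha\big(\log|c_\alpha|-\alpha\cdot\xi\big).
\]
On $[\lambda,2\lambda]^2$ we have $\varphi\ge-4\lambda$. So every maximizer $\alpha$ there satisfies $|\alpha|\le D:=2\Lambda/\lambda+8$.

Place an $M\times M$ grid of mesh $7$ in this square, with $M=\lfloor\lambda/7\rfloor$, and choose a maximizer at each grid point. We show that $D>M/10$, which proves the lemma. Suppose not. By convexity, $\alpha_1$ is monotone along each row and $\alpha_2$ is monotone along each column. Each therefore changes at most $D$ times per line. Since $4DM<(M-2)^2$, there is an interior grid point $\xi$, with maximizer $\alpha$, such that $\alpha_1$ is unchanged at both horizontal neighbors and $\alpha_2$ at both vertical ones.

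Then $\varphi(\xi\pm7e_i)=\varphi(\xi)\mp7\alpha_i$ for $i=1,2$, and hence
\[
\log|c_\gamma|-\gamma\cdot\xi\le\varphi(\xi)-7\|\gamma-\alpha\|_\infty\qquad\text{for all }\gamma.
\]
Let $u=\exp(-\xi_1)$ and $v=\exp(-\xi_2)$. Put $m_i=|c_{\alpha,i}|u^{\alpha_1}v^{\alpha_2}$ and $m=\max_im_i>0$. Since $\sum_{j\ge1}8j\exp(-7j)<0.01$, each $|H_i|$ is within $0.01m$ of $m_i$ at all four points $(\pm u,\pm v)$. Also $\beta^5\le0.01uv$. Evaluating \eqref{e:uv} at $(u,v)$, $(-u,v)$ and $(u,-v)$ gives
\[
m_1+m_2\le m_3+0.05m,\qquad m_2+m_3\le m_1+0.05m,\qquad m_1+m_3\le m_2+0.05m.
\]
Adding these gives $m_1+m_2+m_3\le0.15m$, a contradiction.
\end{proof}

\begin{theorem}\label{t:lower}
Let $n=4$ and $f=x_1^2-\frac14$. Put $h_1=x_3$, $h_2=x_4$, $h_3=f^5-x_3x_4$, and
\[
S_1=\{g_1,g_2,g_3\},\qquad g_i=f^2h_i+fx_2^2(1+h_i^2).
\]
Then $f\ge0$ on $K(S_1)$. There is a $c>0$ such that, for all $r\ge1$, $f+\ve\Phi_r\in\QM{S_1}$ implies $\ve\ge c\delta_r$.
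\end{theorem}

\begin{proof}
Where $f<0$, the inequalities $g_i\ge0$ force all $h_i\ge0$, which is impossible. So $f\ge0$ on $K(S_1)$.

Suppose $f+\ve\Phi_r=\sigma_0+\sum_i\sigma_ig_i$. Since $\ve$ may be increased and $\delta_r\le1$, we can assume that $\beta=12\ve$ is positive and small. Average over the signs of $x_1$ and $x_2$. Then the $\sigma_i$ become polynomials in $X=f$, $Y=x_2^2$, $u=x_3$ and $v=x_4$. Put $s_i(u,v)=\sigma_i(-\beta,0,u,v)$. We have $\Phi_r<6$ on $[-\frac12,\frac12]^4$. Evaluating at $X=-\beta$, $Y=0$ thus gives $\beta^2\sum_is_ih_i\le-\beta/2$ for $|u|,|v|\le\beta$. So the $s_i$ satisfy the hypotheses of Lemma \ref{l:trop}.

To bound them from above, substitute $X=t^2$ and $Y=t^2+\beta$ with $t,u,v\in\R$. Then
\[
g_i\ge XY(1+h_i^2-|h_i|)\ge\beta t^2/2.
\]
Let $\Omega(t)=\prod_{k\le r}(1+2t^2/a_k^2)$. Since $x_1^2,x_2^2\le\max(\frac12,2t^2)$, we have $f+\ve\Phi_r\le C\Omega(t)\Omega(u)\Omega(v)$. Therefore
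\[
0\le t^2\sigma_i(t^2,t^2+\beta,u,v)\le C\beta^{-1}\Omega(t)\Omega(u)\Omega(v)\qquad\text{on }\R^3.
\]
Apply Lemma \ref{l:growth} in each variable, and put $t=\mathrm i\sqrt\beta$. This gives $|s_i|\le C\beta^{-2}\exp(9\tau_r\sqrt\beta)$ on the bidisc $|u|,|v|\le\sqrt\beta$.

Lemma \ref{l:trop} now yields $\tau_r\sqrt\beta\ge c\log^2\beta$. If $\beta\le1/(2+\tau_r)$, this implies $\beta\ge c^2\delta_r$. Otherwise $\beta\ge c\delta_r$ holds trivially.
\end{proof}

\begin{remark}\label{r:orig}
Let $a_k=\sqrt k$. Twice the perturbation in \eqref{e:kmv} exceeds $\Theta_r$ by an element of $Q_{2r}$, so Theorem \ref{t:main} applies to it. Conversely, evaluate all moments at the Dirac measure at $(\frac12,0,0,0)\in K(S_1)$. This maps the perturbation in \eqref{e:kmv} to $\Phi_r$ plus a bounded constant, so Theorem \ref{t:lower} applies as well. For finite $S_1$ and $S_2=\emptyset$, the worst-case order of $\ve$ in \eqref{e:kmv} is therefore exactly $r^{-1}\log^4r$.
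\end{remark}

Next we remove the constraints. The rescaling below uses a nonnegative quartic form that is not a sum of squares; such a form also gives the lower bound for the cube in \cite{BGH}.

\begin{proposition}\label{p:CL}
Let $f=x_1^4+x_2^2x_3^2+x_3^2x_4^2+x_4^2x_2^2-4x_1x_2x_3x_4$. There is a $c>0$ such that $\ve\ge c\tau_r^{-4}$ whenever $f+\ve\Phi_r$ is a sum of squares.
\end{proposition}

\begin{proof}
The form $f$ is nonnegative and is not a sum of squares \cite{CL77}. If the claim fails, there is a sequence of pairs $(\ve,r)$ with $\ve>0$ and $\ve\tau_r^4\to0$ for which $f+\ve\Phi_r$ is a sum of squares. Choose $h>0$ along this sequence with $h\tau_r\to0$ and $\ve/h^4\to0$. Rescaling gives
\[
f(x)+\ve h^{-4}\Phi_r(hx)=|P(x)|^2
\]
for a vector $P$ of polynomials. The left side is at most $C\prod_j(1+x_j^2)^2\prod_{k\le r}(1+h^2x_j^2/a_k^2)$. Apply Lemma \ref{l:growth} to the inner products of $P$ with unit vectors. This gives
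\[
|P(z)|\le C\prod_j(1+|z_j|)^2\exp(h\tau_r|z_j|)\qquad(z\in\C^4).
\]
By Cauchy's estimates, each coefficient vector of $P$ stays bounded, and it tends to $0$ if its monomial has some exponent at least $3$. Deleting these monomials exhibits $f$ as a limit of sums of squares of bounded degree. Such sums form a closed cone, a contradiction.
\end{proof}

Thus the perturbative Positivstellensatz fails when $\sum_k1/a_k<\infty$, in particular for the coefficients $1/(k!)^t$ with $t>2$. Since $f$ is homogeneous and $(\sum_jx_j^2)^k\preceq n^k\sum_jx_j^{2k}$, the same holds for the rotation invariant perturbations of \cite{KMS}.

Finally, the exponent in Corollary \ref{c:S2} must depend on $S_2$.

\begin{example}\label{ex:S2}
Take $f$ and $S_1$ from Theorem \ref{t:lower}, add a variable $x_5$, and let
\[
S_2=\{-\y(f)-\y(x_5)^{2N}\},\qquad F=-\y(x_5)^2.
\]
The set $\bK(S_1,S_2)$ is nonempty, and $F$ vanishes on it. We claim that $F+\ve\Theta_r\in Q_{2r}$ forces $\ve\ge c\delta_r^{1/N}$ for $r\ge2$.

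Let $\beta=c'\delta_r$ with $c'$ small. By Theorem \ref{t:lower} and Lemma \ref{l:dom}, $f+\beta\Phi_r$ is not in the closure of $\QM{S_1}_{2r}$ in four variables. So some $L$ that is nonnegative on this cone has $L(f)<-\beta L(\Phi_r)$. Here $L(\Phi_r)>0$, since otherwise $L(1)=L(f)=0$. Normalize $L(\Phi_r)=1$. After mixing $L$ with evaluation at $(\frac12,0,0,0)$, we may assume that $L(1)=1$, $L(f)=-\beta$ and $L(\Phi_r)\le7$.

Put $b=\beta^{1/2N}\le\frac12$. Define a homomorphism by $\ux\mapsto(\frac12,0,0,0,0)$ and $\y(px_5^i)\mapsto L(p)b^i$ for monomials $p$ in $x_1,\dots,x_4$, extending $L$ by zero above degree $2r$. It is nonnegative on $Q_{2r}$, it is bounded by a constant on $\Theta_r$, and it sends $F$ to $-\beta^{1/N}$. The claim follows.
\end{example}

\end{document}
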